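# Orbit equivalence of one-sided Markov shifts without continuous cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto characterized orbit equivalence of one-sided Markov shifts by Cuntz–Krieger algebras and full groups, assuming that the orbit cocycles are continuous. We remove that assumption. Under his hypotheses on the matrices, two shifts are orbit equivalent if and only if $\mathcal O_A\otimes\mathcal O_2\cong\mathcal O_B\otimes\mathcal O_2$, and if and only if their full groups are isomorphic. We classify all one-sided shifts of finite type up to orbit equivalence and up to bounded orbit equivalence. In particular, all infinite irreducible ones are boundedly orbit equivalent. We also show that Matsumoto's original conclusion holds when one of his two pairs of cocycles is merely bounded, and that this is sharp.

## 1. Introduction

Let $A$ be a square $\{0,1\}$-matrix without zero rows or columns. Let $(X_A,\sigma)$ be its one-sided Markov shift, and let $\mathcal D_A=C(X_A)$ be the diagonal of the Cuntz–Krieger algebra $\mathcal O_A$. Two points $x,y$ lie in the same *orbit* if $\sigma^kx=\sigma^ly$ for some $k,l\ge0$.

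An *orbit equivalence* is a homeomorphism $h:X_A\to X_B$ carrying orbits onto orbits. Equivalently, there are $\mathbb Z_+$-valued functions, the *cocycles*, with
$$\sigma^{k_1(x)}h(\sigma x)=\sigma^{l_1(x)}h(x),\qquad \sigma^{k_2(y)}h^{-1}(\sigma y)=\sigma^{l_2(y)}h^{-1}(y).$$
It is a *continuous* or *bounded* orbit equivalence if all four cocycles can be chosen continuous or bounded, respectively.

The *full group* $[\sigma_A]$ consists of the homeomorphisms $\tau$ of $X_A$ with $\sigma^{k(x)}\tau(x)=\sigma^{l(x)}x$ for some functions $k,l$. Requiring $k,l$ to be continuous or bounded gives subgroups $[\sigma_A]_c\subset[\sigma_A]_b$.

### Known results

Suppose $A,B,A^t,B^t$ satisfy condition (I) of Cuntz and Krieger. Matsumoto [M1, Theorem 1.1] proved that the following are equivalent:

- $(\mathcal O_A,\mathcal D_A)\cong(\mathcal O_B,\mathcal D_B)$;
- the shifts are continuously orbit equivalent (called "topologically orbit equivalent" in the 2007 preprint);
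- some homeomorphism conjugates $[\sigma_A]_c$ onto $[\sigma_B]_c$.

For irreducible matrices, Matsumoto and Matui [MM] showed that these hold exactly when $\mathcal O_A\cong\mathcal O_B$ and $\det(I-A)=\det(I-B)$. Abstract isomorphisms of the groups $[\sigma_A]_c$ are treated in [M2, Mat, NO]. The $C^*$-algebraic characterization has been extended to all shifts of finite type [CEOR], to graphs [BCW, AER], and to local homeomorphisms [CRST].

All of these results assume that the four cocycles are continuous. At the other extreme, the classification up to Borel orbit equivalence follows from [DJK]. Orbit equivalence by a homeomorphism, and the group $[\sigma_A]$, are already defined in [M1], but I know of no earlier classification of either.

For comparison, minimal homeomorphisms of the Cantor set were classified up to orbit equivalence by Giordano, Putnam and Skau [GPS1]. In that setting, bounded cocycles force flip conjugacy, by Boyle's theorem (see [BT]). Cocycles with one point of discontinuity still force isomorphic crossed products [GPS1].

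### New results

The first theorem is Matsumoto's theorem with no assumption on the cocycles.

**Theorem A.** *Suppose $A,B,A^t,B^t$ satisfy condition (I). The following are equivalent.*

1. $\mathcal O_A\otimes\mathcal O_2\cong\mathcal O_B\otimes\mathcal O_2$.
2. *$X_A$ and $X_B$ are orbit equivalent.*
3. *There is a homeomorphism $h$ with $h[\sigma_A]h^{-1}=[\sigma_B]$.*
4. *$[\sigma_A]\cong[\sigma_B]$ as abstract groups.*

*Moreover, $X_A$ and $X_B$ are boundedly orbit equivalent if and only if $[\sigma_A]_b\cong[\sigma_B]_b$. If $A$ and $B$ satisfy Cuntz's condition (II), this is also equivalent to (1)–(4).*

Theorem A rests on a classification that needs no hypotheses on the shifts.

Throughout, a *graph* is a nonempty finite directed graph in which every vertex emits an edge. We write $X_E$ for the shift on the infinite paths of a graph $E$. Every one-sided shift of finite type is conjugate to some $X_E$. We identify a nonnegative integer matrix with its graph.

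A *component* of $E$ is a strongly connected component containing a closed path. It is *cyclic* if its edges form a single simple cycle. The components form a poset $P_E$, where $c\ge d$ means that there is a path from $c$ to $d$. We label this poset in two ways.

- Let $S_c$ be the set of infinite paths that eventually stay in $c$, and put $n(c)=|S_c|$. This is $2^{\aleph_0}$ if $c$ is noncyclic, $\aleph_0$ if $c$ is cyclic and not maximal, and finite if $c$ is cyclic and maximal.
- A *link* is a pair $c>d$ of cyclic components with no component strictly between them. For a link, let $m(c,d)$ be the number of paths from $c$ to $d$ that use no edge of the two cycles. This is finite, because the interior vertices of such a path lie on no closed path.

**Theorem B.** *Let $E$ and $F$ be any graphs.*

*(a) $X_E$ and $X_F$ are orbit equivalent if and only if some order isomorphism $P_E\to P_F$ preserves $n$. In that case there is an orbit equivalence whose cocycles are continuous outside a finite set.*

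*(b) $X_E$ and $X_F$ are boundedly orbit equivalent if and only if some order isomorphism $P_E\to P_F$ preserves both $n$ and $m$.*

For example, the matrices
$$\begin{pmatrix}2&1&0&0\\0&1&j&0\\0&0&1&1\\0&0&0&2\end{pmatrix},\qquad j\ge1,$$
give orbit equivalent shifts, no two of which are boundedly orbit equivalent.

The last theorem shows how far the continuity hypothesis can be weakened while keeping Matsumoto's original conclusion. For a prime $p$, let $d_p(A)$ be the dimension of $\ker(I-A)$ over $\mathbb F_p$.

**Theorem C.**

*(a) An orbit equivalence between shifts of finite type with $k_1,l_1$ continuous and $k_2,l_2$ bounded is a continuous orbit equivalence. Hence this weaker hypothesis suffices in Matsumoto's theorem.*

*(b) Boundedness cannot be dropped in (a). There is an orbit equivalence from the full 3-shift to the full 2-shift with $k_1,l_1$ continuous, although $\mathcal O_3\not\cong\mathcal O_2$.*

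*(c) Continuity cannot be replaced by boundedness in (a). For any irreducible non-permutation matrices $A$ and $B$, there is an orbit equivalence $X_A\to X_B$ whose cocycles are bounded, and are continuous outside a finite subset of a single orbit.*

*(d) For every orbit equivalence $X_A\to X_B$ and every prime $p$, the pair $(k_1,l_1)$ has at least $d_p(B)-d_p(A)$ points of discontinuity.*

Take $A=(2)$ and $B=I+pJ$, where $J$ is the all-ones matrix of size $N$. Then $d_p(B)-d_p(A)=N$. So the finite sets in Theorems B(a) and C(c) cannot be bounded uniformly in size.

The proof of Theorem B is self-contained. Its main ingredients are an absorption property of periodic points (Section 4) and two recodings (Section 5). The published results needed for Theorems A and C(c) are stated where they are used.

## 2. Prefix maps

For a finite path $\mu$, write $s(\mu)$ and $r(\mu)$ for its initial and terminal vertices. Write $Z(\mu)$ for the cylinder of infinite paths beginning with $\mu$. Vertices count as paths of length zero, while closed paths have positive length. At every vertex of a noncyclic component there are two distinct closed paths of equal length.

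To have room for disjoint unions, put $\widetilde X_E=X_E\times\mathbb N$ and identify $X_E$ with $X_E\times\{1\}$. Orbits and the sets $S_c$ are pulled back to $\widetilde X_E$. A subset is *full* if it meets every orbit.

A *prefix map* is a map
$$(\mu z,i)\mapsto(\nu z,j)\qquad(z\in Z(v)),$$
where $r(\mu)=r(\nu)=v$. Its *lag*, in this presentation, is $|\nu|-|\mu|$. We usually suppress $i$ and $j$. Inverses and nonempty composites of prefix maps are prefix maps. Two points lie in the same orbit exactly when a prefix map sends one to the other.

**Lemma 2.1.** *Let $g,g'$ be prefix maps with $g(x)=g'(x)$. If their lags are equal, they agree near $x$. Otherwise they agree only at $x$.*

*Proof.* On their common domain, write them as $\mu z\mapsto\nu z$ and $\mu z\mapsto\nu'z$ with $|\nu|\le|\nu'|$. Agreement at $x$ gives $\nu'=\nu\kappa$. If $|\kappa|=0$, the maps coincide there. Otherwise $\nu z=\nu'z$ forces $z=\kappa^\infty$. ∎

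A *partial homeomorphism* is a homeomorphism $f$ between compact open subsets of $\widetilde X_E$. It is *regular at $x$* if it agrees with a prefix map near $x$. We distinguish four types. The map $f$ is

- *regular* if it is regular at every point;
- *bounded* if its graph is covered by the graphs of finitely many prefix maps;
- *orbital* if $f(x)$ lies in the orbit of $x$ for every $x$;
- *almost regular* if it is orbital and is regular outside a finite set.

Each type is closed under composition, inversion, restriction to compact open sets, and finite disjoint unions. Regular maps are bounded, by compactness. Bounded maps are almost regular, by the next lemma.

**Lemma 2.2.** *Suppose $f$ is covered by prefix maps $g_1,\dots,g_N$.*

*(i) Near any point $x$ of its domain, $f$ is covered by those $g_i$ with $g_i(x)=f(x)$. If $x$ is not isolated, one of these agrees with $f$ along a sequence $x_j\to x$ with $x_j\ne x$.*

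*(ii) The map $f$ is regular outside a finite set. Near each regular point it coincides with some $g_i$.*

*Proof.* The sets $\{f=g_i\}$ form a finite closed cover of the domain. This gives (i).

By Lemma 2.1, there are only finitely many points at which two of the $g_i$ with different lags agree. At any other point $x$, all $g_i$ with $g_i(x)=f(x)$ coincide near $x$. Hence $f$ is regular at $x$, by (i). The last assertion is clear at isolated points. At other points it follows from (i) and Lemma 2.1. ∎

Let $U\subset\widetilde X_E$ and $V\subset\widetilde X_F$ be open. A homeomorphism $h:U\to V$ is an *equivalence* of one of the four types if $hgh^{-1}$ has that type for every prefix map $g$ with domain and range in $U$, and likewise for $h^{-1}$. Restrictions of an equivalence to open subsets have the same type. Every equivalence preserves the orbit relation in both directions.

For $U=X_E$ and $V=X_F$, these notions agree with those of Section 1, as follows.

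The maps $\sigma|_{Z(e)}$, for edges $e$, generate the prefix maps of $X_E$, so it suffices to test these. For a partial homeomorphism $f$ of $X_F$, the equation $\sigma^kf(y)=\sigma^ly$ says that $(y,f(y))$ lies on the graph of a prefix map with $|\mu|=l$ and $|\nu|=k$. Thus $k,l$ can be chosen bounded exactly when $f$ is bounded.

If $k,l$ are constant near $y$, then so are $\mu,\nu$, and $f$ is regular at $y$. Conversely, the regular points form a disjoint union of cylinders on which $f$ is a prefix map. So for orbital $f$, the functions $k,l$ can be chosen continuous at all regular points. If $f$ is bounded, Lemma 2.2(ii) lets us keep them bounded as well.

Thus regular, bounded and orbital equivalences $X_E\to X_F$ are the continuous, bounded and arbitrary orbit equivalences. Almost regular equivalences are those admitting cocycles that are continuous outside a finite set.

**Lemma 2.3.** *Let $h:U\to V$ be an equivalence, and let $f$ be a partial homeomorphism with domain and range in $U$.*

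*(i) If $h$ is regular and $f$ is regular at $x$, then $hfh^{-1}$ is regular at $h(x)$.*

*(ii) If $f$ is bounded and $h$ is bounded (respectively, almost regular), then $hfh^{-1}$ is bounded (respectively, almost regular).*

*Proof.* Part (i) is immediate. For (ii), cover $f$ by finitely many prefix maps $g_i$. After restricting and subdividing, we may assume that their domains and ranges lie in $U$. The maps $hg_ih^{-1}$ cover $hfh^{-1}$, which proves the bounded case. Outside a finite set, $hfh^{-1}$ coincides locally with one of them, by Lemma 2.2. This proves the almost regular case. ∎

Consequently, regular equivalences are closed under composition, and so are bounded ones. Composing an almost regular equivalence with a regular one, on either side, gives an almost regular equivalence.

## 3. The invariants

**Proposition 3.1.** *Let $h:U\to V$ be an orbital equivalence between full compact open subsets of $\widetilde X_E$ and $\widetilde X_F$. There is an order isomorphism $\theta:P_E\to P_F$, preserving cyclicity, such that*
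$$h(U\cap S_c)=V\cap S_{\theta c}.$$
*If $h$ is bounded, then $\theta$ preserves $m$.*

*Proof.* Let $x\in S_c$ and $y\in S_d$. Then $x$ lies in the closure of the orbit of $y$ exactly when every prefix of $x$ can be continued to a tail of $y$. This holds exactly when $c\ge d$. Since $U$ is open, the same statement holds for orbits intersected with $U$.

So the topology and the orbit relation on $U$ determine the nonempty sets $U\cap S_c$ and their order. This gives $\theta$. A component $c$ is cyclic exactly when $S_c$ is a single orbit. Since $U$ and $V$ are full, $\theta$ preserves cyclicity.

Now suppose $h$ is bounded, and let $(c,d)$ be a link. Choose $p\in U\cap S_c$. Write $p=\lambda\kappa^\infty$, where $\kappa$ runs once around $c$ and $Z(\lambda)\subset U$. Let $\gamma$ be the prefix map $\lambda z\mapsto\lambda\kappa z$.

A point of $S_d\cap(Z(\lambda)\setminus Z(\lambda\kappa))$ consists of $\lambda$, then a proper initial segment of $\kappa$, then one of the paths counted by $m(c,d)$, and then the cycle of $d$ forever. The connecting path determines the point. Hence $S_d\cap Z(\lambda)$ is the disjoint union of exactly $m(c,d)$ *rays* $\{\gamma^jy:j\ge0\}$, each converging to $p$.

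In the same way, at $q=h(p)$ we obtain a prefix map $\gamma'$ and $m(\theta c,\theta d)$ rays.

The lag of a prefix map fixing $q$ is a multiple of the length of the cycle $\theta c$. By Lemma 2.1, such a map agrees near $q$ with an integer power of $\gamma'$. The map $h\gamma h^{-1}$ is bounded and fixes $q$. By Lemma 2.2(i), it is covered near $q$ by finitely many powers of $\gamma'$.

Therefore $h(\gamma^jy)$ and $h(\gamma^{j+1}y)$ lie on the same ray for all large $j$. So $h$ maps a tail of each ray at $p$ into a single ray at $q$. The same holds for $h^{-1}$, and the two resulting maps between the sets of rays are mutually inverse. Thus $m(c,d)=m(\theta c,\theta d)$. ∎

Taking $U=X_E$ and $V=X_F$ proves necessity in both parts of Theorem B.

## 4. Absorption at periodic points

**Lemma 4.1.** *Let $\kappa$ be a closed path at $v$, and let $u$ be reachable from $v$. Suppose that the component of $v$ is noncyclic or does not contain $u$. Then, for some path $\mu$ from $v$ to $u$, there is a bounded partial homeomorphism*
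$$Z(v)\to Z(v)\setminus Z(\mu)$$
*that is regular outside $\kappa^\infty$.*

*Proof.* There is a path $\mu$ from $v$ to $u$ that is not a prefix of $\kappa^\infty$. If $u$ is outside the component of $v$, any path will do. If the component is noncyclic, begin with a closed path at $v$ that is not a prefix of $\kappa^\infty$.

After deleting initial copies of $\kappa$ from $\mu$, we have $Z(\mu)\cap Z(\kappa)=\emptyset$. The cylinders $Z(\kappa^j\mu)$, $j\ge0$, are then disjoint and accumulate only at $\kappa^\infty$. Put $f(x)=\kappa x$ on their union, and $f(x)=x$ on the rest of $Z(v)$.

This is a bijection onto $Z(v)\setminus Z(\mu)$. It is covered by two prefix maps and is regular outside $\kappa^\infty$. It is continuous at $\kappa^\infty$ because it maps each $Z(\kappa^j)$ into itself. By compactness it is a homeomorphism. ∎

**Proposition 4.2.**

*(i) Let $U,V\subset\widetilde X_E$ be full compact open sets with $|U\cap S_c|=|V\cap S_c|$ for every maximal component $c$ that is cyclic. Then there is a bounded partial homeomorphism of $U$ onto $V$.*

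*(ii) Suppose $E$ is strongly connected and noncyclic, and fix a closed path $\kappa$. Any two nonempty compact open subsets of $\widetilde X_E$ are related by a bounded partial homeomorphism that is regular outside the orbit of $\kappa^\infty$.*

*Proof.* (i) Compact open sets modulo bounded partial homeomorphisms form a commutative monoid under disjoint union. Write $[v]$ for the class of $Z(v)$. Then $Z(\mu)$ has class $[r(\mu)]$. Under the hypotheses of Lemma 4.1,
$$[v]+[u]=[v].\tag{1}$$

If $v,v'$ lie in the same noncyclic component, (1) gives $[v]=[v]+[v']=[v']$ and $2[v]=[v]$.

If $v$ lies in a cyclic component and $v'$ is its successor on the cycle, split $Z(v)$ according to the first edge. This gives $[v]=[v']+\sum[u_i]$, where the $u_i$ lie outside the component. So (1) again gives $[v]=[v']$. We may therefore write $[c]$ for the common class of the vertices of a component $c$.

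Partition $U$ into cylinders $Z(\mu)$ so long that each $r(\mu)$ is reachable from a component, and hence from a maximal one. Let $c$ be maximal. Such a cylinder meets $S_c$ if and only if $r(\mu)\in c$. If $c$ is cyclic, it then meets $S_c$ in exactly one point.

Since $U$ is full, every maximal component contributes a summand to $[U]$. By (1), these summands absorb all the others. Hence
$$[U]=\sum_{c\text{ maximal, noncyclic}}[c]\;+\sum_{c\text{ maximal, cyclic}}|U\cap S_c|\,[c].$$
The same formula holds for $V$, so $[U]=[V]$.

(ii) Form the monoid using only maps that are regular outside the orbit of $\kappa^\infty$. Put $v=s(\kappa)$. By Lemma 4.1, (1) holds for every $u$. Any nonempty compact open set has a partition into cylinders, one of which ends at $v$. So its class is $[v]$. ∎

## 5. A normal form and two recodings

Suppose every vertex $v$ of a graph has a distinguished loop $a_v$. Call all other edges *ordinary*. The graph is *normal* if the relation "there is an ordinary edge from $u$ to $v$" is transitive.

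In a normal graph every vertex belongs to a component, and every cyclic component is a single vertex with its distinguished loop. For $u\in c$ and $v\in d$,
$$\text{there is an ordinary edge }u\to v\iff c>d,\text{ or }c=d\text{ is noncyclic.}\tag{2}$$

The next lemma uses standard operations of symbolic dynamics; compare [Fra, LM].

**Lemma 5.1.** *For every graph $E$ and every sufficiently large $K$, there are a normal graph $G$, each of whose noncyclic components has exactly $K$ vertices, and a regular equivalence of $X_G$ onto a full clopen subset of $X_E$.*

*Proof.* We use three operations $E\rightsquigarrow E'$.

*Deleting a vertex.* Suppose $w$ has no loop. Delete $w$ and its incident edges. For each pair of edges with $r(\alpha)=w=s(\beta)$, add an edge $[\alpha\beta]:s(\alpha)\to r(\beta)$. Removing brackets is a homeomorphism of $X_{E'}$ onto the full clopen set $X_E\setminus Z(w)$.

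*Extending an edge.* Let $\alpha:u\to w$ be an edge with $u\ne w$. Replace it by edges $[\alpha\beta]:u\to r(\beta)$, one for each edge $\beta$ leaving $w$. Removing brackets is a homeomorphism $X_{E'}\to X_E$.

Both homeomorphisms conjugate prefix maps of $E'$ to prefix maps of $E$. Conversely, consider a prefix map $\mu z\mapsto\nu z$ within the image, near a given point. Lengthen $\mu$ and $\nu$ by at most two edges, so that they do not end at $w$ (first operation) or do not end with $\alpha$ (second operation). They then come from paths of $E'$. So both homeomorphisms are regular equivalences.

Delete vertices until every vertex has a loop, and distinguish one loop at each vertex. Extending an edge $\alpha:u\to w$ now retains an ordinary edge $[\alpha a_w]:u\to w$. It also creates an ordinary edge $u\to v$ for every ordinary edge $w\to v$. Finitely many extensions therefore make the graph normal, without changing the vertex sets of its components.

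*Out-splitting.* In a normal graph, a vertex $w$ of a noncyclic component has at least two loops. Partition its outgoing edges into two sets, each containing a loop. Replace $w$ by two vertices emitting these two sets, and replace each edge into $w$ by one copy into each new vertex. This is a conjugacy of one-sided shifts, because the next edge of a path determines which copy to use.

After out-splitting, every vertex still has a loop. The chosen component has gained one vertex, and the other components have kept their sizes. Restore normality by extending edges, and repeat until every noncyclic component has $K$ vertices. ∎

The next lemma is the key step. It adds an edge to a graph by shifting an infinite family of words.

**Lemma 5.2 (adding an edge).** *Let $a$ be a loop at $w$ in $E$. Let $\alpha:u\to w$ and $\beta:w\to v$ be edges with $u,v\ne w$; we allow $u=v$. Let $E'$ be $E$ with one new edge $e:u\to v$.*

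*There is a bounded orbit equivalence $h:X_{E'}\to X_E$ whose cocycles are continuous except at $\alpha a^\infty$. It fixes $b^\infty$ for every loop $b$ of $E$.*

*Proof.* Consider the following paths from $u$ to $v$:
$$t'_0=e,\quad t'_j=\alpha a^{j-1}\beta\ \ (j\ge1)\quad\text{in }E',\qquad\qquad t_j=\alpha a^j\beta\ \ (j\ge0)\quad\text{in }E.$$
The edges $e,\alpha,a,\beta$ are distinct. Hence distinct occurrences of the words $t'_j$ in a path of $E'$ cannot overlap. The same holds for the words $t_j$ in $E$.

Define $h$ by simultaneously replacing every occurrence of $t'_j$ by $t_j$, for all $j$, and keeping all other edges.

The inserted words are the only occurrences of the $t_j$ in $h(x)$. Indeed, another occurrence could not overlap them. It would thus consist of consecutive unchanged edges of $x$, where it would have been an occurrence of $t'_{j+1}$. By the same argument, the reverse substitution creates no extra occurrences of the $t'_j$. So the two substitutions are mutually inverse.

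If $x$ and $x'$ share their first $N$ edges, then so do $h(x)$ and $h(x')$. This is because $|t_j|\ge|t'_j|$, and an unfinished word $\alpha a^i$ at the end of the common prefix is retained whether or not it is later completed. Hence $h$ is a homeomorphism.

Direct substitution gives the cocycles:
$$(k_1,l_1)(x)=\begin{cases}(0,2)&\text{if $x$ begins with some }t'_j,\\(0,1)&\text{otherwise,}\end{cases}$$
$$(k_2,l_2)(y)=\begin{cases}(1,1)&\text{if $y$ begins with some }t_j,\\(0,1)&\text{otherwise.}\end{cases}$$
They are locally constant except at $\alpha a^\infty$. For a loop $b$ of $E$, the path $b^\infty$ contains no $t'_j$, so it is fixed. ∎

For instance, the lemma shows that the shifts of the matrices $\left(\begin{smallmatrix}j&1\\1&2\end{smallmatrix}\right)$, $j\ge0$, are all boundedly orbit equivalent. Their algebras have $K_0$-groups $\mathbb Z/(j-2)\mathbb Z$.

**Lemma 5.3 (changing multiplicities).** *Let $G$ and $G'$ have the same vertices and a distinguished loop at each vertex. Suppose that, for all $u,v$, there is an ordinary edge $u\to v$ in $G$ exactly when there is one in $G'$. Then there is an almost regular equivalence $X_G\to X_{G'}$ fixing every $a_v^\infty$.*

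*Proof.* Let $W(u,v)$ be the set of words $a_u^je$, where $j\ge0$ and $e:u\to v$ is an ordinary edge of $G$. Define $W'(u,v)$ likewise for $G'$. These two sets are both empty or both countably infinite. For each pair $(u,v)$, choose a bijection $t\mapsto t'$ between them.

Every infinite path is uniquely either an infinite concatenation of such words, or a finite concatenation followed by some $a_v^\infty$. Substitute word by word, keeping a final $a_v^\infty$. This defines a bijection $h$.

Continuity is clear at infinite concatenations. There are finitely many words of each length, so $|t'|\to\infty$ as $|t|\to\infty$. A long word starting at $v$ begins with a high power of $a_v$. This gives continuity at the remaining points. So $h$ is a homeomorphism.

For a word $t=a_u^je$ we have
$$h(tz)=t'h(z),\qquad h(\sigma(tz))=t''h(z),$$
where $t''=(a_u^{j-1}e)'$ if $j\ge1$, and $t''$ is empty if $j=0$. Thus $h\sigma h^{-1}$ is locally a prefix map except at the finitely many points $a_v^\infty$, which it fixes. The same argument applies to $h^{-1}$. ∎

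## 6. Proof of Theorem B

Only sufficiency remains. Let $\theta:P_E\to P_F$ be an order isomorphism preserving $n$. It then preserves cyclicity.

**Step 1: an equivalence between full clopen sets.** Apply Lemma 5.1 to $E$ and $F$ with the same $K\ge3$. We obtain normal graphs $G,G'$ and regular equivalences onto full clopen sets
$$X_G\to U\subset X_E,\qquad X_{G'}\to V\subset X_F.$$
By Proposition 3.1, these identify $P_G$ with $P_E$ and $P_{G'}$ with $P_F$, preserving cyclicity and $m$.

Components of $G$ and $G'$ that correspond under $\theta$ have equally many vertices. Identify the two vertex sets accordingly. By (2), ordinary edges join the same pairs of vertices in $G$ and $G'$. Lemma 5.3 therefore gives an almost regular equivalence $h_0:U\to V$.

Suppose that $\theta$ also preserves $m$. We then construct a bounded $h_0$ instead. Let $u\in c$ and $v\in d$ be joined by an ordinary edge.

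If $(c,d)$ is a link, both graphs have exactly $m(c,d)$ edges from $u$ to $v$. Otherwise, by (2), there is a vertex $w\notin\{u,v\}$ with ordinary edges $u\to w\to v$. To find it, choose $w$ in $c$ or $d$ if one of them is noncyclic, using $K\ge3$. If both are cyclic, choose $w$ in a component strictly between them.

In this second case, Lemma 5.2 lets us add arbitrarily many edges $u\to v$ to either graph. Hence both $X_G$ and $X_{G'}$ are boundedly orbit equivalent to the shift of the entrywise maximum of their adjacency matrices. This gives a bounded equivalence $h_0:U\to V$.

In both constructions the recodings fix the points $a_v^\infty$. So $h_0$ induces $\theta$.

**Step 2: passing to the whole spaces.** The map
$$\tilde h=h_0\times\mathrm{id}:U\times\mathbb N\to V\times\mathbb N$$
is an equivalence of the same type as $h_0$.

For each maximal component $c$ of $E$ that is cyclic, we have $1\le|U\cap S_c|\le n(c)<\infty$. Choose a cylinder in $U$ containing exactly one point of $S_c$ and no point of any other finite set $S_{c'}$. Adjoin to $U$ exactly $n(c)-|U\cap S_c|$ copies of this cylinder, on unused levels of $U\times\mathbb N$.

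The result is a full compact open set $W\subset U\times\mathbb N$ with $|W\cap S_c|=n(c)$ for all such $c$. Its image $W'=\tilde h(W)$ is full and satisfies $|W'\cap S_{\theta c}|=n(\theta c)$. Proposition 4.2(i) gives bounded partial homeomorphisms $\varphi:X_E\to W$ and $\psi:W'\to X_F$. Put
$$h=\psi\,\tilde h\,\varphi:X_E\to X_F.$$

Let $g$ be a prefix map of $X_E$. Then $\varphi g\varphi^{-1}$ is bounded. By Lemma 2.3(ii), its conjugate by $\tilde h$ is almost regular, and is bounded if $h_0$ is bounded. Composition with $\psi$ and $\psi^{-1}$ preserves both properties. The same reasoning applies to $h^{-1}$.

So $h$ is an almost regular equivalence in case (a), and a bounded equivalence in case (b). ∎

## 7. Proof of Theorem A

Condition (I) for $A$ says that $X_A$ has no isolated points, or equivalently that no minimal component is cyclic. Condition (I) for $A^t$ says that no maximal component is cyclic. Under the hypotheses of Theorem A, therefore, every orbit is infinite, and $n(c)$ records only whether $c$ is cyclic.

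### The algebras

We use two published results.

**Primitive ideals** ([HR, Theorem 4.7]; see also [HS, Sections 2–3]). The space $\operatorname{Prim}\mathcal O_A$ is partitioned into subspaces $T_c$, $c\in P_A$. Here $T_c$ is a circle if $c$ is cyclic and a point otherwise. The closure of a nonempty set $Y\subset T_d$ is its closure in $T_d$ together with $\bigcup_{c>d}T_c$. (In the language of [HS], $c$ corresponds to the maximal tail of vertices that reach $c$.)

**Kirchberg's $\mathcal O_2$-stable classification** (see [Ga]). For separable nuclear unital $C^*$-algebras $\mathcal A,\mathcal B$, one has $\mathcal A\otimes\mathcal O_2\cong\mathcal B\otimes\mathcal O_2$ if and only if $\operatorname{Prim}\mathcal A$ and $\operatorname{Prim}\mathcal B$ are homeomorphic.

By the first result, an order isomorphism $P_A\to P_B$ preserving cyclicity gives a homeomorphism of primitive ideal spaces.

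Conversely, the sets $T_c$ with $c$ maximal are the connected components of the set of closed points. Delete them and repeat. This recovers all the sets $T_c$ from the topology, together with their types and their order. So a homeomorphism of primitive ideal spaces gives an order isomorphism preserving cyclicity.

Kirchberg's theorem and Theorem B(a) now give (1)⇔(2).

### The groups

The following proposition is a reconstruction result of the kind proved in [Ru, GPS2, Me]. We include a proof covering both groups that we need.

**Proposition 7.1.** *Under the hypotheses of Theorem A, every isomorphism $[\sigma_A]\to[\sigma_B]$ or $[\sigma_A]_b\to[\sigma_B]_b$ is conjugation by a homeomorphism. The homeomorphisms that occur are exactly the orbit equivalences in the first case, and the bounded orbit equivalences in the second.*

*Proof.* Let $\Gamma_A,\Gamma_B$ be the two groups in question, and let $\Phi:\Gamma_A\to\Gamma_B$ be an isomorphism.

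Let $g$ be a prefix map of $X_A$ or an element of $\Gamma_A$. Let $C$ be a clopen subset of its domain with $C\cap gC=\emptyset$. The *swap* equal to $g$ on $C$, to $g^{-1}$ on $gC$, and to the identity elsewhere belongs to $\Gamma_A$. In particular, the $\Gamma_A$-orbits are the orbits of the shift.

Every nonempty open set contains a cylinder ending in a minimal, hence noncyclic, component. So it contains two disjoint cylinders with the same terminal vertex, and supports a nontrivial swap. The same statements hold for $B$.

We use Rubin's theorem in the form [Fre, 384D]. Suppose two groups act faithfully on complete Boolean algebras, and in each case every nonzero element supports a nontrivial involution of the group. Then every isomorphism of the groups is induced by an isomorphism of the Boolean algebras.

Apply this to the algebras of regular open subsets of $X_A$ and $X_B$. Identify the groups by $\Phi$, and identify the Boolean algebras accordingly. Let $\Omega$ be their common Stone space. Restricting ultrafilters to clopen sets gives continuous equivariant surjections $\pi_A:\Omega\to X_A$ and $\pi_B:\Omega\to X_B$.

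We claim that these maps have the same fibres. Suppose that
$$\pi_A\xi=\pi_A\xi'=x,\qquad y=\pi_B\xi\ne\pi_B\xi'=y'.$$
All orbits are infinite, and a group is not a finite union of cosets of subgroups of infinite index [Ne]. So there is a group element $g$ with $gx\ne x$ and $gy\notin\{y,y'\}$.

Choose a clopen set $C\ni y$ in $X_B$ with $C\cap gC=\emptyset$ and $y'\notin C\cup gC$. Let $t$ be the corresponding swap. It acts as $g$ on ultrafilters containing $C$, and trivially on ultrafilters containing $X_B\setminus(C\cup gC)$. Hence $t\xi=g\xi$ and $t\xi'=\xi'$. This gives
$$gx=\pi_A(t\xi)=tx=\pi_A(t\xi')=x,$$
a contradiction. By symmetry, the claim follows. Thus $\pi_B=h\pi_A$ for an equivariant homeomorphism $h$, and $\Phi$ is conjugation by $h$.

Every prefix map $g$ of $X_A$ agrees near each point $x$ of its domain with an element of $\Gamma_A$. If $gx\ne x$, use a swap. If $gx=x$, choose a swap $t$ moving $x$, and write $g=t\circ(tg)$. By compactness, any homeomorphism conjugating $\Gamma_A$ onto $\Gamma_B$ is therefore an equivalence of the required type.

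The converse is immediate for orbit equivalences, and follows from Lemma 2.3(ii) for bounded ones. ∎

This proves (2)⇔(3)⇔(4) and the assertion about $[\sigma_A]_b$. Finally, condition (II) says that there are no cyclic components. There are then no links, so the two criteria of Theorem B coincide. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem C

**(a)** Let $h:X_E\to X_F$ be the given orbit equivalence. By Section 2, $hgh^{-1}$ is regular for every prefix map $g$ of $X_E$. Also $f=h^{-1}g'h$ is bounded for every prefix map $g'$ of $X_F$. We must show that $f$ is regular at each point $x$ of its domain.

This is clear if $x$ is isolated. Otherwise Lemma 2.2(i) gives a prefix map $g$ that agrees with $f$ at $x$ and along a sequence $x_j\to x$ with $x_j\ne x$. Near $h(x)$, the map $hgh^{-1}$ is a prefix map. It agrees with $g'$ at $h(x)$ and at $h(x_j)$ for large $j$. By Lemma 2.1, it agrees with $g'$ near $h(x)$. So $f=g$ near $x$.

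**(b)** Consider the substitution
$$0\mapsto00,\qquad1\mapsto1,\qquad2\mapsto01.$$
It is the case $0^j1\mapsto0^{2j}1$, $0^j2\mapsto0^{2j+1}1$ of the construction in Lemma 5.3, so it is an orbit equivalence. We may take $k_1=0$ and let $l_1(x)$ be the length of the image of the first letter of $x$. These functions are continuous.

**(c)** We use two published results.

- By Franks [Fra], irreducible non-permutation nonnegative integer matrices $A,A'$ define flow equivalent two-sided shifts if $\operatorname{coker}(I-A)\cong\operatorname{coker}(I-A')$ and $\det(I-A)=\det(I-A')$.
- By [CEOR], flow equivalent shifts of finite type have stably isomorphic groupoids. On unit spaces, such an isomorphism is a regular equivalence $\widetilde X_A\to\widetilde X_{A'}$.

For $j\ge0$, put
$$D=(A-I)\oplus I_j\oplus\big((-1)^j\big)\oplus(0),\qquad M=\begin{pmatrix}D+2J&\mathbf 1\\ \mathbf 1^t&0\end{pmatrix},\qquad A'=I+M.$$
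Here $J$ is the all-ones matrix and $\mathbf 1$ is the all-ones column. All entries of $D+2J$ are positive. So $A'$ is irreducible and is not a permutation matrix. Its last vertex $w$ has exactly one loop $a$, and exactly one edge to and from every other vertex.

Subtract twice the last row of $M$ from each other row. This removes $2J$. The next-to-last row and column now each have a single nonzero entry, namely a 1 in the last position. Use them to clear the rest of the last column and last row. The result is
$$(A-I)\oplus I_j\oplus\big((-1)^j\big)\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Hence $I-A'=-M$ has the same cokernel, up to isomorphism, and the same determinant as $I-A$.

By the two quoted results, $X_A$ is regularly equivalent to a nonempty compact open subset of $\widetilde X_{A'}$. By Proposition 4.2(ii), a bounded partial homeomorphism that is regular outside the orbit of $a^\infty$ carries this set onto $X_{A'}$.

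Construct $B'$ from $B$ in the same way, choosing the two values of $j$ so that $A'$ and $B'$ have the same size. They then have the same last row and column. Apply Lemma 5.2 repeatedly, always at the loop $a$, to raise both matrices to their entrywise maximum.

We obtain a finite chain of bounded equivalences from $X_A$ to $X_B$. In each space of the chain, distinguish the orbit corresponding to $a^\infty$. Each equivalence matches the distinguished orbits. Outside those orbits, it and its inverse conjugate prefix maps locally to prefix maps. The composite has the same properties.

By Section 2, the cocycles of the composite can therefore be chosen bounded, and continuous outside a finite subset of the distinguished orbit.

**(d)** Let $\mathcal M_A$ be the space of finitely additive $\mathbb F_p$-valued measures on the clopen sets of $X_A$ that are invariant under prefix maps. Such a measure is given by $\eta(Z(\mu))=\zeta_{r(\mu)}$ for a vector $\zeta$, and additivity says exactly that $A\zeta=\zeta$. So $\dim\mathcal M_A=d_p(A)$.

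Let $h:X_A\to X_B$ be an orbit equivalence, and let $\Delta$ be the set of discontinuities of $(k_1,l_1)$. We may assume that $\Delta$ is finite. For $\eta\in\mathcal M_B$ and clopen $C\subset X_A$, put
$$\eta'(C)=\eta(hC),\qquad \delta_\eta(C)=\sum_e\eta'\big(\sigma(C\cap Z(e))\big)-\eta'(C),$$
where the sum is over all edges.

The function $\delta_\eta$ is finitely additive. If $C\cap\Delta=\emptyset$, then $h\sigma h^{-1}$ is regular on each $h(C\cap Z(e))$, so $\delta_\eta(C)=0$. Thus $\delta_\eta$ is determined by its values on $|\Delta|$ disjoint clopen neighbourhoods of the points of $\Delta$. The linear map $\eta\mapsto\delta_\eta$ therefore has rank at most $|\Delta|$.

If $\delta_\eta=0$, then $\eta'$ is invariant under every $\sigma|_{Z(e)}$, so $\eta'\in\mathcal M_A$. Since $\eta\mapsto\eta'$ is injective, we conclude that $d_p(B)\le d_p(A)+|\Delta|$. ∎
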